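\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\red}{\mathsf{R}}
\newcommand{\blue}{\mathsf{B}}

\begin{document}

\title{A short proof of the classification of Legendrian torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dalton--Etnyre--Traynor classification of
Legendrian torus links, both unordered and ordered. One lemma about convex
annuli, applied after adding an auxiliary component, replaces the division of
the unordered classification into cases. The restriction to cyclic permutations
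follows from a small matrix computation in the Chekanov--Eliashberg algebra.
This computation applies to the $n$-copy of every Legendrian knot in the
standard contact $3$-sphere.
\end{abstract}

\maketitle

\section{Introduction}

A classification of the Legendrian links in a smooth link type has three parts.
One must decide which Thurston--Bennequin invariants $tb$ and rotation numbers
$r$ the components can have, whether these numbers determine the unordered link,
and which permutations of the components come from Legendrian isotopies. Dalton,
Etnyre and Traynor \cite{DET} settled all three for torus links in
$(S^3,\xi_{std})$. The purpose of this paper is to reach their answer by a
shorter route.

\medskip\noindent{\bf History:}
Legendrian unknots were classified by Eliashberg and Fraser \cite{EF}, and torus
knots by Etnyre and Honda \cite{EH}. Traynor \cite{Tr} found a link in $J^1S^1$
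whose two components can be exchanged smoothly but not by a Legendrian isotopy.
Ding and Geiges \cite{DG07,DG10} classified this and other two-component cable
links. Mishachev \cite{Mi} used the Chekanov--Eliashberg algebra to show that
the $n$-copy of an unknot admits only cyclic permutations.

The corresponding statement for negative torus knots is the longest part of
\cite{DET}. Its authors report that attempts to extend Mishachev's method ran
into difficulties, among them an abundance of augmentations. They argue instead
with convex surfaces, first proving rigidity in a basic slice and then reducing
isotopies of $S^3$ to that case by discretization. Chatterjee, Etnyre, Min and
Rodewald \cite{CEMR} have since extended the results of \cite{DET} on cables.

\medskip\noindent{\bf New arguments:}
The proof below differs from that of \cite{DET} in three ways.
\begin{enumerate}
\item Non-cyclic permutations are excluded by coloring a $4$-copy with two
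colors and computing one linearized complex. We construct a single augmentation
and never need to know the others.
\item Each link is reduced to a normal form that can be read off from its
classical invariants. Positive and negative links are treated together, and no
analysis of the valleys of the mountain range is needed.
\item The bound on $tb$ for links of unknots comes from the Bennequin inequality
for an annulus, in place of the Kauffman polynomial.
\end{enumerate}
We use the classification of torus \emph{knots}, standard convex surface theory,
the invariance of the Chekanov--Eliashberg algebra, and the known formula for
its differential on an $n$-copy. No result of \cite{DET} is used.

\subsection{Torus Links}
Throughout, $q\ge p\ge1$ are coprime and $n\ge2$. The components of the
$(np,\pm nq)$-torus link are oriented coherently. The $n$-copy of a Legendrian
knot consists of $n$ nearby Reeb push-offs; twisted $n$-copies are recalled in
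Definition~\ref{def:standard}. The next two statements are Theorems 1.1 and 1.2
of \cite{DET}.

\begin{theorem}[Realization and Unordered Classification]\label{thm:unordered}
Two Legendrian $(np,\pm nq)$-torus links whose components can be matched so as
to have the same $tb$ and $r$ are Legendrian isotopic as unordered links. Every
such link is obtained by stabilization from one that does not destabilize, and
the latter are as follows.
\begin{enumerate}
\item In type $(np,nq)$ there is exactly one. It has maximal $tb$, and its
components have $tb=pq-p-q$ and $r=0$.
\item In type $(np,-nq)$ with $p>1$ and $m=\lfloor q/p\rfloor$ there are $2m$,
the $n$-copies of the $(p,-q)$-torus knots with $tb=-pq$. They all have maximal
$tb$.
\item In type $(n,-nq)$ there are $q(q+1)/2$. They are the $n$-copies of the
unknots with $tb=-q$, which have maximal $tb$, and the $t$-twisted $n$-copies of
the unknots with $tb=-q+t$ for $0<t<q$, which have maximal $tb$ exactly when
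$n=2$.
\end{enumerate}
\end{theorem}

In a negative torus link, the components with $tb=-pq$ can be isotoped to leaves
of a pre-Lagrangian Heegaard torus (Proposition~\ref{prop:copy} and
Lemma~\ref{lem:perms}). The coorientation of $\xi_{std}$ then orders them
cyclically. By Theorem~\ref{thm:copy} below, this order is independent of all
choices.

\begin{theorem}[Ordered Classification]\label{thm:ordered}
Let $(\Lambda_1,\dots,\Lambda_n)$ and $(\Lambda_1',\dots,\Lambda_n')$ be
Legendrian $(np,\pm nq)$-torus links with $tb(\Lambda_i)=tb(\Lambda_i')$ and
$r(\Lambda_i)=r(\Lambda_i')$ for all $i$. If the links are positive, there is a
contact isotopy taking each $\Lambda_i$ to $\Lambda_i'$. If they are negative,
there is one if and only if the correspondence $\Lambda_i\mapsto\Lambda_i'$
respects the cyclic order of the components with $tb=-pq$.
\end{theorem}

\subsection{Copies and Cable Links}
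The components of an $n$-copy are ordered by height in the Reeb direction. Our
obstruction makes no assumption on the knot being copied.

\begin{theorem}\label{thm:copy}
A Legendrian isotopy in $(S^3,\xi_{std})$ from one $n$-copy to another preserves
the height order of the components up to cyclic permutation.
\end{theorem}

The standard lesser-slope cables of \cite{DET} are $n$-copies. So
Theorem~\ref{thm:copy} also excludes non-cyclic permutations of these cables, as
in \cite[Theorem 1.6]{DET}, without the hypotheses on the companion knot made
there. We do not treat the other results of \cite{DET} on cable links.

\subsection{Outline}
Section~\ref{sec:background} collects the facts we quote and defines a family of
standard links. Section~\ref{sec:unordered} establishes the normal form and
Theorem~\ref{thm:unordered}. Section~\ref{sec:ordered} proves
Theorems~\ref{thm:ordered} and~\ref{thm:copy}.

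\section{Background and Preliminary Results}\label{sec:background}

The stabilizations $S_\pm$ lower $tb$ by one and change $r$ by $\pm1$. On each
component of a link they are well defined up to isotopy, and they commute. We
regard a link as a stabilization of itself. Legendrian isotopies extend to
contact isotopies.

\subsection{Torus Knots and Links}
Fix a sign, and let $K$ be the $(p,\pm q)$-torus knot. From now on a \emph{torus
link} is a Legendrian link made of parallel copies of $K$ on a Heegaard torus.
For a Legendrian knot $\Lambda$ of type $K$, the twisting of the contact planes
relative to that torus is
\[ tw(\Lambda)=tb(\Lambda)\mp pq. \]

\begin{theorem}[\cite{EF,EH}]\label{thm:knots}
A Legendrian knot of type $K$ is determined by $tb$ and $r$, and is a
stabilization of one with maximal $tb$. For positive $K$ the maximal one has
$(tb,r)=(pq-p-q,0)$. For the unknot it has $(tb,r)=(-1,0)$. For negative $K$
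with $p>1$ there are $2m$ maximal ones, where $m=\lfloor q/p\rfloor$; they have
$tb=-pq$ and $r=\pm(q-p-2pj)$, $0\le j<m$.
\end{theorem}

Two components $\Lambda_i,\Lambda_j$ of a torus link cobound an annulus, which
is a Seifert surface for $\Lambda_i\cup-\Lambda_j$. The Bennequin inequality
$tb+|r|\le-\chi$ \cite{Be,El} for this link reads
\begin{equation}\label{eq:bennequin}
tw(\Lambda_i)+tw(\Lambda_j)+|r(\Lambda_i)-r(\Lambda_j)|\le0 .
\end{equation}

\subsection{Convex Surfaces}
We use the following standard facts in tight manifolds; see \cite{Gi,Ka},
\cite[Sections 2--4]{H1} and \cite{EH}. The dividing set is denoted by $\Gamma$.
\begin{enumerate}
\item[(C1)] A compact surface can be made convex while fixing a Legendrian link
on it that includes its boundary, provided each component has non-positive
twisting relative to the surface. A component with twisting $-k$ then meets
$\Gamma$ in $2k$ points.
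\item[(C2)] Any singular foliation divided by $\Gamma$ becomes the
characteristic foliation after an isotopy of the surface. The proof interpolates
linearly between defining $1$-forms, so curves tangent to both foliations remain
Legendrian.
\item[(C3)] If a convex annulus with Legendrian boundary has a boundary-parallel
dividing arc along $\Lambda$, then $\Lambda$ destabilizes near the annulus and
away from the other boundary component. (If the arc is all of $\Gamma$, the
other component has twisting zero. Routing the annulus through a Reeb push-off
of that component adds a closed dividing curve, and the bypass can then be
realized as usual.)
\item[(C4)] A solid torus with convex boundary has a collar whose inner boundary
has two dividing curves of the same slope as the outer one. If there are only
two to begin with, it has a collar that is a basic slice.
\item[(C5)] Suppose both boundary tori of $T^2\times I$ have two dividing curves
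of the same slope. Then either it contains boundary-parallel convex tori of
every slope, or it is non-rotative. In the second case, consider a convex
annulus from one boundary torus to the other, bounded by rulings that meet each
dividing curve once. Its dividing set consists of two spanning arcs.
\item[(C6)] After their boundary foliations are adjusted, any two basic slices
are contactomorphic, with either matching of their ends, if coorientations are
ignored. The region between standard neighborhoods of a Legendrian knot and of
its stabilization is a basic slice.
\end{enumerate}

\subsection{Neighborhoods of Legendrian Knots}\label{ssec:nbhd}
Let $J^1S^1=\R/2\pi\mathbb{Z}\times\R^2$ with contact form $dz-y\,dx$. The
scalings $(x,y,z)\mapsto(x,\lambda y,\lambda z)$ shrink any compact set into a
neighborhood of the zero section. We need two observations about this model.

First, \emph{the positive stabilization of the zero section can be placed in
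$\{y>0\}$}. Take a sawtooth front that rises with positive slope, and drops back
once per period through a zigzag whose middle branch is steeper. Applying
$(x,y,z)\mapsto(x,-y,-z)$ places the negative stabilization in $\{y<0\}$.

Second, let $N=S^1\times D$, where the disk $D$ is bounded by the curve
$(y,z)=(\cos\theta,\ \sin\theta+\frac13\sin3\theta)$. On $\partial N$ the
contact form is $\cos\theta\,d(\sin2\theta-x)$. So $N$ is a standard
neighborhood of the zero section with meridional rulings, and $N\cap\{y=0\}$ is
an annulus through the core joining the two Legendrian divides. This annulus is
\emph{pre-Lagrangian}: its characteristic foliation is nonsingular, and here it
consists of circles. The annulus misses a small sawtooth, so (C6) gives the
following.

\begin{lemma}\label{lem:slice}
Given one boundary torus of a basic slice, we can put it in standard form, with
rulings meeting each divide once, so that its two Legendrian divides cobound a
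pre-Lagrangian annulus foliated by circles in the slice.\qed
\end{lemma}

\subsection{The Standard Links}
For $k\ge0$ define a contact manifold $M_k=S^1\times\R^2$ and an annulus
$\Sigma_k\subset M_k$ as follows. Let $M_0=J^1S^1$ and $\Sigma_0=\{y=0\}$. For
$k>0$, give $M_k$ the form $\sin(kx)\,dy+\cos(kx)\,dz$ and let
$\Sigma_k=\{z=0\}$. The circles $S^1\times\{pt\}$ in $\Sigma_k$ are Legendrian
with twisting $-k$. We call them \emph{leaves}.

\begin{definition}\label{def:standard}
Let $\Lambda$ be a Legendrian knot of type $K$.

If $tw(\Lambda)=-k\le0$, identify a neighborhood of $\Lambda$ with one of
$S^1\times\{0\}\subset M_k$, and let $C_n(\Lambda)$ consist of $n$ nearby
leaves. For $k=0$ this is the $n$-copy.

If $tw(\Lambda)=t>0$, then $K$ is the $(1,-q)$-torus knot. Let $\Lambda^\circ$
be a ruling curve of slope $-q$ on the boundary of a standard neighborhood of
$\Lambda$, so that $tw(\Lambda^\circ)=-t$. Put
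$C_n(\Lambda)=\Lambda\cup C_{n-1}(\Lambda^\circ)$, with the second part close to
$\Lambda^\circ$. This is the \emph{$t$-twisted $n$-copy} of \cite{DET}.
\end{definition}

In each case $C_n(\Lambda)$ is a torus link. It is a Legendrian satellite of
$\Lambda$ with a fixed pattern, so it depends only on the isotopy class of
$\Lambda$ \cite{NT}. A characteristic foliation determines the contact structure
near a surface. Hence any $n$ leaves of an annulus with the foliation of
$\Sigma_k$ and the framing of the Heegaard torus can be slid together to form
$C_n$ of one of them.

\section{Unordered Classification}\label{sec:unordered}

Theorem~\ref{thm:unordered} will follow from this normal form.

\begin{theorem}\label{thm:normal}
Let $L=\Lambda_1\cup\dots\cup\Lambda_n$ be a torus link.
\begin{enumerate}
\item If $tw(\Lambda_i)\le0$ for all $i$, then $L$ is a stabilization of
$C_n(\Lambda)$ for a knot $\Lambda$ with $tw(\Lambda)\le0$ and, for both signs,
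\begin{equation}\label{eq:apex}
tb(\Lambda)\pm r(\Lambda)=\max_i\,\bigl(tb(\Lambda_i)\pm r(\Lambda_i)\bigr).
\end{equation}
\item If $tw(\Lambda_1)>0$, then $L$ is obtained from $C_n(\Lambda_1)$ by
stabilizing the components other than $\Lambda_1$.
\end{enumerate}
\end{theorem}

We begin with the annulus lemma on which both parts rest.

\begin{lemma}\label{lem:annulus}
Let $M\subset S^3$ be open. Let $L$ be an $n$-component torus link whose
components have $tw\le0$ and are essential curves on an annulus in $M$. Then,
within $M$, $L$ is a stabilization either of $C_n(\Lambda)$ with
$tw(\Lambda)<0$, or of a link whose components all have $tw=0$.
\end{lemma}

\begin{proof}
Consider the links in $M$ that stabilize to $L$ and whose components all have
$tw\le0$. Choose one, $L'$, of largest total twisting. By (C1) it lies on a
convex annulus bounded by two of its components, and $L'$ cuts this annulus into
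$n-1$ smaller ones. If one of these had a boundary-parallel dividing arc, (C3)
would destabilize a component with $tw<0$, contrary to the choice of $L'$. So
every dividing arc runs across, and all components have the same twisting $-k$.
If $k>0$, then $\Gamma$ consists of $2k$ spanning arcs, each meeting every
component once. By (C2) we can give the annulus the foliation of $\Sigma_k$,
with the components of $L'$ as leaves.
\end{proof}

The second alternative is handled by a cut-and-paste argument of a familiar
kind; compare \cite[Lemma 3.17]{EH}, \cite[Section 4]{H2}, \cite{DG10} and
\cite{DET}.

\begin{proposition}\label{prop:copy}
A torus link $L$ whose components all have $tw=0$ is an $n$-copy.
\end{proposition}

\begin{proof}
Put $L$ on a convex Heegaard torus. Its dividing curves miss $L$, so they are
parallel to $L$. Applying (C4) on both sides gives a thickened torus $V$ with
$L$ in its interior and two dividing curves parallel to $L$ on each boundary
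torus. It also gives a basic slice $Q$ attached to one end of $V$. We put the
common boundary of $V$ and $Q$ in the form given by Lemma~\ref{lem:slice}. Since
$S^3$ is tight, no convex Heegaard torus has meridional slope, so $V$ is
non-rotative by (C5).

Let $N_i$ be small neighborhoods of the components, modeled on $N$. Write
$V=S^1\times B$, with $B$ an annulus and $N_i=S^1\times D_i$. We may arrange
that on $\partial V$ and on each $\partial N_i$ the Legendrian divides are
vertical and the rulings are horizontal. Make $\{pt\}\times B$ convex, fixing
$\partial B$ and the $\partial D_i$. By (C5) its dividing set consists of two
spanning arcs. Each $\partial D_i$ has twisting $-1$, so each $D_i$ is crossed
once by exactly one of these arcs. Thus on
$P=B\setminus\bigcup\operatorname{int}D_i$ the dividing set $\Gamma_P$ consists
of arcs that cut $P$ into two disks.

We claim that the contact structure on $S^1\times P$ is isotopic, relative to
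the boundary, to the $S^1$-invariant structure defined by the convex surface
$P$. The two agree near $P$ and near the boundary. Cutting along $P$ leaves the
handlebody $I\times P$, on which both are tight, the invariant one by Giroux's
criterion. Choose arcs $a\subset P\setminus\Gamma_P$ parallel to the arcs of
$\Gamma_P$. After the edges are rounded, the boundary of each disk $I\times a$
meets the dividing set twice. So these disks have only one possible dividing
set. They cut the handlebody into balls, and the claim follows from the
uniqueness of tight structures on a ball \cite{El}.

In the invariant structure, the preimage of each arc of $\Gamma_P$ is a
pre-Lagrangian annulus, foliated by fibers and bounded by Legendrian divides.
Adding the annuli $N_i\cap\{y=0\}$ gives two annuli that cross $V$ and together
contain $L$. The annulus in $Q$ from Lemma~\ref{lem:slice} joins them. Thus $L$
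is a set of leaves of one embedded annulus made of finitely many pre-Lagrangian
pieces. Sliding all the components along the leaves into a single piece exhibits
$L$ as an $n$-copy.
\end{proof}

The only relation we need among the standard links is now a formal consequence.
Relations of this kind appear in \cite{DET,CEMR}.

\begin{lemma}\label{lem:absorb}
If $tw(\Lambda)\le0$, then applying $S_\pm$ to every component of $C_n(\Lambda)$
gives $C_n(S_\pm\Lambda)$.
\end{lemma}

\begin{proof}
Among the knots with $tw\le0$ that stabilize to $\Lambda$, choose $\hat\Lambda$
with the largest twisting. It suffices to show, for every $S=S_+^aS_-^b$, that
$C_n(S\hat\Lambda)$ is obtained by applying $S$ to every component of
$C_n(\hat\Lambda)$.

Start with $C_2(\hat\Lambda)$, apply $S$ to its second component, and replace
that component by $C_n(S\hat\Lambda)$ in a thin neighborhood of it. The result
is a torus link with $n+1$ components. By Lemma~\ref{lem:annulus} and
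Proposition~\ref{prop:copy}, it is a stabilization of some $C_{n+1}(\Lambda^*)$
with $tw(\Lambda^*)\le0$. Its first component is $\hat\Lambda$, so
$\Lambda^*=\hat\Lambda$ by maximality. Comparing $tb$ and $r$ shows that each of
the other components has been stabilized by $S$. Now delete the first component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
(1) By Lemma~\ref{lem:annulus} and Proposition~\ref{prop:copy}, $L$ is a
stabilization of some $C_n(\Lambda)$ with $tw(\Lambda)\le0$. If every component
receives a stabilization of the same sign, Lemma~\ref{lem:absorb} lets us
replace $\Lambda$ by $S_\pm\Lambda$. Repeating this, we arrange that some
component receives no positive stabilization and some component receives no
negative one. Since $S_\pm$ preserves $tb\pm r$ and lowers $tb\mp r$, this gives
\eqref{eq:apex}.

(2) Let $t=tw(\Lambda_1)$ and $M=S^3\setminus\Lambda_1$. Choose
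$\Lambda_1^\circ$ on a neighborhood of $\Lambda_1$ that misses the other
components. Then $\Lambda_1^\circ\cup\Lambda_2\cup\dots\cup\Lambda_n$ lies on an
annulus in $M$. By \eqref{eq:bennequin}, every Legendrian knot smoothly isotopic
in $M$ to one of these components has $tw\le-t$. So by Lemma~\ref{lem:annulus}
this link is a stabilization, within $M$, of some $C_n(\Lambda^*)$ with
$tw(\Lambda^*)\le -t$. As $tw(\Lambda_1^\circ)=-t$, the component
$\Lambda_1^\circ$ is not stabilized, and $\Lambda^*$ is Legendrian isotopic to
it in $M$. Deleting that component shows that
$\Lambda_2\cup\dots\cup\Lambda_n$ is a stabilization of
$C_{n-1}(\Lambda_1^\circ)$ within $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unordered}]
In both cases of Theorem~\ref{thm:normal}, the invariants of the components
determine the knot to which $C_n$ is applied, by Theorem~\ref{thm:knots}. They
then determine how many stabilizations of each sign each component receives. So
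two links with the same invariants come from the same $C_n(\Lambda)$, and differ
at most in which leaves receive which stabilizations. By
Lemma~\ref{lem:perms}(1) and (2) below, whose proofs are purely local, this
choice does not affect the unordered link. This proves the first assertion.

By Theorems~\ref{thm:normal} and~\ref{thm:knots} and Lemma~\ref{lem:absorb},
every torus link is a stabilization of some $C_n(\Lambda)$ where either
$tw(\Lambda)\ge0$, or $tw(\Lambda)<0$ and $\Lambda$ has maximal $tb$. These
links do not destabilize. In the first case each component belongs to a pair
whose twistings sum to zero, and \eqref{eq:bennequin} applies. In the second
case each component already has maximal $tb$. The links are distinguished by the
invariants of $\Lambda$, and Theorem~\ref{thm:knots} gives the three lists. For
the count in (3), there are $j$ unknots with $tb=-j$, and $1\le j\le q$.

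Finally, $tb(L)$ differs from $\sum tw(\Lambda_i)$ by a constant that depends
only on the link type. In (1) and (2) all components have maximal $tb$. In (3),
summing \eqref{eq:bennequin} over all pairs gives $\sum tw(\Lambda_i)\le0$,
while for $C_n(\Lambda)$ this sum is $-(n-2)\,tw(\Lambda)$.
\end{proof}

\section{Ordered Classification}\label{sec:ordered}

\subsection{Realizing Permutations}
Versions of the following moves appear in \cite{DET}. Move (2) is in \cite{DG10},
and move (3) for unknots is in \cite{Mi}.

\begin{lemma}\label{lem:perms}
Let $\Lambda$ be a Legendrian knot of type $K$.
\begin{enumerate}
\item If $tw(\Lambda)<0$, the components of $C_n(\Lambda)$ can be permuted
arbitrarily within a thin neighborhood of $\Lambda$.
\item In a stabilization of an $n$-copy, two adjacent components can exchange
places, each keeping its stabilizations, if at least one of them is stabilized.
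\item If $tw(\Lambda)=0$, then $\Lambda$ is a leaf of a pre-Lagrangian Heegaard
torus. Hence the components of its $n$-copy can be permuted cyclically.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k>0$ every circle $S^1\times\{pt\}\subset M_k$ is Legendrian, and $n$
points in a small disk can be permuted arbitrarily.

(2) Work in $J^1S^1$, with each component in its own thin slab of
$z$-values. By Section~\ref{ssec:nbhd}, the stabilized component can be isotoped
within its slab into $\{|y|>c\}$ for some $c>0$. Any further stabilizations are
made close to the sawtooth. Scale the other component into $\{|y|<c\}$.
Translations in $z$ now carry the two past each other.

(3) Here $K$ is negative. If $p=q=1$, use the Clifford torus in $S^3$. Otherwise
write $q=mp+e$ with $m\ge1$ and $0<e\le p$. On $\{y<0\}\subset J^1S^1$ put
$w=-1/y$, so that the contact structure is $\ker(dx+w\,dz)$. Let $\gamma$ be a
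circle enclosing area $2\pi p/e$ in the half-plane $\{w>0\}$. The torus
$S^1\times\gamma$ is pre-Lagrangian. Its leaves close up after $p$ turns in $x$
and $e$ clockwise turns around $\gamma$. Their tangents turn $e$ times relative
to the section $\partial_y$ of the contact planes, and the symmetry
$(x,y,z)\mapsto(x,-y,-z)$ reverses the direction of this turning.

Scale these two tori into a neighborhood of an unknot $U$ with $tb(U)=-m$. Their
leaves become $(p,-q)$-torus knots with $tw=0$ and $r=p\,r(U)\pm e$. As $r(U)$
runs through $m-1,m-3,\dots,1-m$, we obtain every knot with $tw=0$ allowed by
Theorem~\ref{thm:knots}. Sliding the top component of the $n$-copy around the
torus brings it to the bottom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
As in the proof of Theorem~\ref{thm:unordered}, both links come from the same
$C_n(\Lambda)$, and $\Lambda_i$ and $\Lambda_i'$ receive the same
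stabilizations. The links can differ only in which leaf carries which label.

If $tw(\Lambda)\ne0$, which includes all positive links, no component has
$tw=0$. Lemma~\ref{lem:perms}(1), applied to $\Lambda$ or to $\Lambda^\circ$,
then matches the labels.

If $tw(\Lambda)=0$, the components with $tb=-pq$ are the unstabilized ones. By
Lemma~\ref{lem:perms}(2) the ordered link depends only on their height order,
and by Lemma~\ref{lem:perms}(3) only on their cyclic order. Conversely, any
isotopy preserves this cyclic order, by Theorem~\ref{thm:copy} applied to the
sublink that they form.
\end{proof}

\subsection{Forbidding Non-cyclic Permutations}
It remains to prove Theorem~\ref{thm:copy}. An isotopy of links in $S^3$ can be
made to miss a point, so we work in $(\R^3,\ker(dz-y\,dx))$. We use coefficients
in $\F$ and ignore gradings.

Color each component of a Legendrian link red ($\red$) or blue ($\blue$). Regard
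each Reeb chord as an arrow from the color of its upper end to the color of its
lower end. The boundary of every disk counted by Chekanov's differential
$\partial$ spells a path. So $\partial$ is defined on the path algebra
$\mathcal A$ of this two-vertex quiver. Chekanov's invariance theorem \cite{Ch},
in the form for links due to Mishachev \cite{Mi} (see also
\cite[Section 2.5]{Ng}), says the following. \emph{A Legendrian isotopy of the
colored link changes $(\mathcal A,\partial)$ by isomorphisms that fix the two
vertex idempotents, and by adding or removing pairs of parallel arrows $u,v$
with $\partial u=v$.}

Call an arrow \emph{mixed} if it joins different colors, and let $J$ be the
ideal generated by the mixed arrows. Then
$\mathcal A/J=\mathcal A_\red\times\mathcal A_\blue$ is the product of the
algebras of the red and blue sublinks. An \emph{augmentation} of one color is a
unital algebra map $\epsilon$ from its algebra to $\F$ with $\epsilon\partial=0$.

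Given augmentations $\epsilon_\red$ and $\epsilon_\blue$, let
$W(\epsilon_\red,\epsilon_\blue)$ be the vector space spanned by the red-to-blue
arrows. Its differential keeps the terms of $\partial$ with exactly one mixed
letter and evaluates the other letters by the augmentations. In other words, $W$
is the red-to-blue part of $J/J^2$, tensored with $\F$ on both sides. Such
complexes are used in \cite{Mi,Ng,BC}.

\begin{definition}
An augmentation of one color is \emph{null} if $W$ is acyclic for every choice
of augmentation of the other color.
\end{definition}

\begin{lemma}\label{lem:invariant}
The existence of a null augmentation is invariant under Legendrian isotopy of
colored links.
\end{lemma}

\begin{proof}
An isomorphism fixing the idempotents preserves $J$. So it matches the
augmentations of each color separately, and it identifies the complexes $W$. If
we add a pair $u,v$ of unmixed arrows, every augmentation extends and $W$ is
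unchanged. If we add a pair of mixed arrows, the augmentations are unchanged and
$W$ gains at most an acyclic summand.
\end{proof}

Now let $\Lambda$ be any Legendrian knot, in generic position, with Reeb chords
$a_1,a_2,\dots$ listed by increasing length. In its algebra with one base point
$\tau$, the element $\partial a_k$ is a noncommutative polynomial in
$\tau^{\pm1},a_1,\dots,a_{k-1}$. Number the components of the $n$-copy from top
to bottom. We quote the description of its algebra from
\cite[Proposition 4.14]{NRSSZ}, reduced modulo $2$ and with the base point
variables of the copy set to $1$.

After a small perturbation, the chords of the $n$-copy are $a_k^{ij}$ for
$1\le i,j\le n$, and $x^{ij},y^{ij}$ for $i<j$. The superscripts name the
components of the upper and lower ends. Form the matrices $A_k=(a_k^{ij})$, the
strictly upper triangular $Y=(y^{ij})$, and the unipotent upper triangular
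$X=I+(x^{ij})$. Then
\begin{equation}\label{eq:dga}
\partial A_k=\Phi(\partial a_k)+YA_k+A_kY,\qquad
\partial X=YX+XY,\qquad \partial Y=Y^2,
\end{equation}
where $\Phi$ is the algebra map with $\Phi(a_k)=A_k$ and $\Phi(\tau)=X$.

Although $\Lambda$ may have no augmentation, its $2$-copy always has one. This
is the algebraic counterpart of the doubling construction for sheaves \cite{Gu},
which suggested the argument below. The view of augmentations of a satellite as
representations on a chain complex is developed in \cite{LR}.

\begin{lemma}\label{lem:thin}
The $2$-copy of $\Lambda$ has an augmentation with $\epsilon(y^{12})=1$.
\end{lemma}

\begin{proof}
Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. On $2\times2$
matrices over $\F$, the map $dZ=EZ+ZE$ is a derivation with $d(E^T)=I$. Define
an algebra map $\rho$ from the algebra of $\Lambda$ to these matrices
inductively, by
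\[ \rho(\tau)=I,\qquad \rho(a_k)=E^T\rho(\partial a_k). \]
If $d\rho=\rho\partial$ on the earlier generators, then
$d\rho(\partial a_k)=\rho(\partial^2a_k)=0$, and so
$d\rho(a_k)=\rho(\partial a_k)$. Hence $d\rho=\rho\partial$ throughout. By
\eqref{eq:dga}, the assignment $Y\mapsto E$, $X\mapsto I$,
$A_k\mapsto\rho(a_k)$ is an augmentation.
\end{proof}

Call such an augmentation \emph{thin}.

\begin{proposition}\label{prop:colors}
Color two components of a $4$-copy red and two blue. If two adjacent components
have the same color, there is a null augmentation. If the colors from top to
bottom are $\blue\red\blue\red$, there is none.
\end{proposition}

\begin{proof}
Setting the mixed chords to zero in \eqref{eq:dga} gives the algebra of the
$2$-copy in each color. So each color has a thin augmentation.

The complex $W$ is spanned by the chords $g^{ij}$ with $i$ red and $j$ blue,
where $g$ is one of $y,x,a_1,a_2,\dots$. Filter $W$ by this ordering of the
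letters $g$. By \eqref{eq:dga}, the differential on the graded piece $W_g$ is
\[
g^{ij}\longmapsto\sum_{l\text{ red}}\epsilon_\red(y^{il})\,g^{lj}
+\sum_{l\text{ blue}}\epsilon_\blue(y^{lj})\,g^{il},
\]
where nonexistent chords count as zero.

Suppose that $\epsilon_\red$ is thin and that the red components are $i<i'$.
Then $W_g$ is the cone of the map $g^{ij}\mapsto g^{i'j}$ from row $i$ to row
$i'$, whatever $\epsilon_\blue$ may be. For $g=a_k$ this map is an isomorphism.
For $g=x,y$ it is an isomorphism if no blue component lies between $i$ and $i'$.
The same reasoning applies to columns when $\epsilon_\blue$ is thin. Therefore:
\begin{enumerate}
\item[(i)] if either augmentation is thin, every $W_{a_k}$ is acyclic;
\item[(ii)] a thin augmentation on two adjacent components is null.
\end{enumerate}
Statement (ii) is the first assertion.

For the coloring $\blue\red\blue\red$, the only pair $i<j$ with $i$ red and $j$
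blue is $(2,3)$. Take any augmentation of one color and pair it with a thin
augmentation of the other. By (i), $W$ has the homology of its subcomplex
spanned by $x^{23}$ and $y^{23}$. By \eqref{eq:dga},
\[ \partial y^{23}=0,\qquad \partial x^{23}=y^{23}+y^{23}=0. \]
So the homology has dimension two, and no augmentation is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copy}]
Suppose an isotopy changes the cyclic order. Then it reverses the cyclic order
of some three components, which we call $a,b,c$ from top to bottom at the start.
Discard the others. Add a fourth component $c'$, a very small downward translate
of $c$ throughout the isotopy. We obtain an isotopy between two $4$-copies.

Color $a,c$ blue and $b,c'$ red. The initial coloring is $\blue\red\blue\red$.
The final order is a cyclic permutation of $b,a,c,c'$, so the final coloring is
a cyclic permutation of $\red\blue\blue\red$ and has two adjacent components of
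the same color. By Proposition~\ref{prop:colors}, the final link has a null
augmentation and the initial link has none. This contradicts
Lemma~\ref{lem:invariant}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque 107--108 (1983).

\bibitem{BC} F. Bourgeois and B. Chantraine, \emph{Bilinearized Legendrian
contact homology and the augmentation category}, J. Symplectic Geom. 12 (2014).

\bibitem{CEMR} R. Chatterjee, J. Etnyre, H. Min and T. Rodewald, \emph{Cable
links of uniformly thick knot types}, arXiv:2507.03185.

\bibitem{Ch} Yu. Chekanov, \emph{Differential algebra of Legendrian links},
Invent. Math. 150 (2002).

\bibitem{DET} J. Dalton, J. Etnyre and L. Traynor, \emph{Legendrian torus and
cable links}, J. Symplectic Geom. 22 (2024); arXiv:2107.12323.

\bibitem{DG07} F. Ding and H. Geiges, \emph{Legendrian knots and links
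classified by classical invariants}, Commun. Contemp. Math. 9 (2007).

\bibitem{DG10} F. Ding and H. Geiges, \emph{Legendrian helix and cable links},
Commun. Contemp. Math. 12 (2010).

\bibitem{El} Y. Eliashberg, \emph{Contact $3$-manifolds twenty years since
J.~Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem{EF} Y. Eliashberg and M. Fraser, \emph{Topologically trivial Legendrian
knots}, J. Symplectic Geom. 7 (2009).

\bibitem{EH} J. Etnyre and K. Honda, \emph{Knots and contact geometry I: torus
knots and the figure eight knot}, J. Symplectic Geom. 1 (2001).

\bibitem{Gi} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment.
Math. Helv. 66 (1991).

\bibitem{Gu} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent
bundles}, Ast\'erisque 440 (2023).

\bibitem{H1} K. Honda, \emph{On the classification of tight contact structures
I}, Geom. Topol. 4 (2000).

\bibitem{H2} K. Honda, \emph{On the classification of tight contact structures
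II}, J. Differential Geom. 55 (2000).

\bibitem{Ka} Y. Kanda, \emph{On the Thurston--Bennequin invariant of Legendrian
knots and non exactness of Bennequin's inequality}, Invent. Math. 133 (1998).

\bibitem{LR} C. Leverson and D. Rutherford, \emph{Satellite ruling polynomials,
DGA representations, and the colored HOMFLY-PT polynomial}, Quantum Topol. 11
(2020).

\bibitem{Mi} K. Mishachev, \emph{The $N$-copy of a topologically trivial
Legendrian knot}, J. Symplectic Geom. 1 (2003).

\bibitem{Ng} L. Ng, \emph{Computable Legendrian invariants}, Topology 42 (2003).

\bibitem{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek and E. Zaslow,
\emph{Augmentations are sheaves}, Geom. Topol. 24 (2020).

\bibitem{NT} L. Ng and L. Traynor, \emph{Legendrian solid-torus links},
J. Symplectic Geom. 2 (2004).

\bibitem{Tr} L. Traynor, \emph{Legendrian circular helix links}, Math. Proc.
Cambridge Philos. Soc. 122 (1997).

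\end{thebibliography}

\end{document}
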